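# The Merger Delay of a Black Hole Binary by a Third Black Hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the change in the merger time of an equal mass, aligned spin binary caused by a third black hole on a circular orbit of radius $D$. Simulations have been summarized by the fits $D^{-2.5}$ without spins and $D^{-1.6}$ with spins, the latter ascribed to a $D^{-3/2}$ spin-orbit effect. We show that the delay starts at order $1/D$ and that symmetry excludes a $D^{-3/2}$ term. We then give the delay in closed form for any inclination and initial phase, to first order in the field of the third hole. This requires the luminosity of a binary at any number of wavelengths from a point mass, which we also obtain in closed form. It contains a local curvature correction to the quadrupole formula that raises the tidal term of the chirp by a factor $7/4$. With no fitted parameter, our formula gives five published nonspinning delays to within 18%, and predicts that they become advances if the binary is initially rotated by $90^\circ$. The published spinning delays exceed it by a term proportional to $1/D$, the order at which superposed initial data violate the Hamiltonian constraint.

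## I. Introduction

Black hole binaries in star clusters and galactic nuclei can merge close to a third black hole, which changes the time they take to do so. Two numerical relativity studies have measured this change. Ciarfella, Ficarra and Lousto [1] evolved nonspinning hierarchical triples and fitted the delay by $D^{-2.5}$. Ficarra and Lousto [2] gave the inner holes spins of 0.8, fitted $D^{-1.6\pm0.1}$, and suggested a spin-orbit coupling scaling as $D^{-3/2}$. A delay was seen earlier in post-Newtonian (PN) integrations [3].

On the analytic side, the secular 1PN dynamics of hierarchical triples is well developed [4,5]. In particular, Arakida [5] showed that it has no $D^{-3/2}$ term for nonspinning bodies. The dephasing caused by a tidal field has been estimated from the perturbed orbit [6–8]. The flux from a binary near a massive hole has been computed numerically [9], and the effect of a weak gravitational field on scalar and electromagnetic emission has been found analytically [10–12]. We know of no corresponding closed form for gravitational emission, and of no derivation of the delays in [1,2].

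Here we supply both. Section III excludes the $D^{-3/2}$ term at all PN orders and for spinning holes, and finds the mean angular momentum contained in the initial data. Section IV derives the luminosity, Eq. (15). Section V combines them into the delay, Eq. (18), and compares it with the simulations.

## II. Analytic Techniques

We use geometric units. The inner holes have masses $m/2$, reduced mass $\mu=m/4$, and equal spins along the orbital axis $\hat z$. In isolation the binary is quasicircular, with initial separation $d$, frequency $\omega$ and orbital angular momentum $L$. It initially loses angular momentum at the rate $\Gamma$ and merges after a time $T_0$.

The third hole has mass $m_3$, and $M=m+m_3$. Its position relative to the binary is $D\mathbf N$, with

$$\mathbf N=(\cos\Omega t,\ \cos\iota\sin\Omega t,\ \sin\iota\sin\Omega t),\qquad \Omega^2=M/D^3 .$$

With $\mathbf W=D\dot{\mathbf N}$, the binary moves with velocity $\mathbf V=-m_3\mathbf W/M$ and the third hole with $\mathbf v_3=m\mathbf W/M$. The potential and tidal field at the binary are

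$$U=\frac{m_3}{D},\qquad \mathcal E_{ij}=\frac{m_3}{D^3}(\delta_{ij}-3N_iN_j).\tag{1}$$

As in [1,2], the triple starts with $\mathbf x_1-\mathbf x_2=\mathbf r$ and $\mathbf p_{1,2}=m\mathbf V/2\pm\mathbf p$. Here $\mathbf r$, $\mathbf p$, the horizon masses and the spins are those of the isolated binary. We call $\alpha$ the initial angle from $\mathbf N$ to $\mathbf r$. The hierarchical runs we compare with have $\alpha=90^\circ$. Time is measured in the center of mass frame of the triple.

We use matched expansions and averaging in the usual PN sense, without rigorous remainder bounds. We keep terms linear in $U$, $V^2$ and $\mathcal E_{ij}/\omega^2$, with each coefficient at leading order in $v=(m\omega)^{1/3}$. We assume $W\ll1$ and $\Omega\ll\omega$, but place no restriction on $\omega D$, which is of order one in the simulations. We also assume that the induced eccentricity stays small. It then enters the averaged inspiral quadratically, apart from end point terms smaller by $v^5$ than those kept.

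## III. Initial Data

### A. Absence of a $D^{-3/2}$ term

The conformal factor of puncture data [13] obeys $\Delta\psi=-\frac18\psi^{-7}\hat A_{ij}\hat A^{ij}$. Let $\psi_B$ be the two-puncture solution that tends to 1. For any constant $\kappa>0$,

$$\psi(\mathbf x)=\kappa\,\psi_B\!\left(\kappa^2\mathbf x;\ \kappa m_a^p,\ \kappa^2\mathbf x_a,\ \kappa^{-2}\mathbf p_a,\ \mathbf S_a\right)\tag{2}$$

is an exact solution with parameters $(m_a^p,\mathbf x_a,\mathbf p_a,\mathbf S_a)$ that tends to $\kappa$. Indeed, the rescaled arguments multiply the Bowen-York tensor $\hat A_{ij}$ by $\kappa^{-6}$, so both sides of the constraint acquire the factor $\kappa^5$.

Near the binary, the third hole contributes $U/2+O(D^{-2})$ to $\psi$ and $O(D^{-5/2})$ to $\hat A_{ij}$. Up to $O(D^{-2})$, constraint-satisfying data are therefore given there by Eq. (2) with $\kappa=1+U/2$. They describe an isolated two-puncture binary whose total momentum is proportional to $D^{-1/2}[1+O(1/D)]$.

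In a freely falling frame, the subsequent evolution is disturbed only by curvature, at $O(D^{-3})$, and by waves scattered back from the third hole, at $O(D^{-2})$. The potential slows the binary's clock by the factor $1-U+O(D^{-2})$. The uniform gravitomagnetic potential is of order $D^{-3/2}$, but it only translates the coordinates. Hence a half-integer power larger than $D^{-2}$ can come only from a term odd in the total momentum.

Now invert space through the center of the binary and exchange the labels of the holes. This preserves $\mathbf r$, $\mathbf p$, the masses and the spins, and it reverses the total momentum. The merger time is therefore even in that momentum. Provided it depends smoothly on the data,

$$\Delta T=A/D+O(D^{-2})\qquad(D\to\infty)\tag{3}$$

for some constant $A$. This argument makes no expansion in $v$ or in the spins.

### B. Mean angular momentum

To find the coefficients we use the 1PN ADM Hamiltonian [14],

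$$H=\sum_a\left[\frac{p_a^2}{2m_a}-\frac{p_a^4}{8m_a^3}+\frac{m_a}{2}\Big(\sum_{b\ne a}\frac{m_b}{r_{ab}}\Big)^2\right]-\sum_{a<b}\frac{m_am_b}{r_{ab}}\left[1+\frac{3p_a^2}{2m_a^2}+\frac{3p_b^2}{2m_b^2}-\frac{7\,\mathbf p_a\!\cdot\mathbf p_b+(\mathbf n_{ab}\!\cdot\mathbf p_a)(\mathbf n_{ab}\!\cdot\mathbf p_b)}{2m_am_b}\right].$$

Insert the variables of Sec. II, expand in $r/D$, and set $h=p^2/2\mu-\mu m/r$. Apart from the isolated binary's own PN terms, the part that depends on $(\mathbf r,\mathbf p)$ is

$$\begin{aligned}H_{\rm in}={}&h-U\Big(\frac{3p^2}{2\mu}-\frac{2\mu m}{r}\Big)-\frac{V^2}{2}h-\frac{(\mathbf V\!\cdot\mathbf p)^2}{2\mu}+\frac{\mu m(\mathbf V\!\cdot\mathbf r)^2}{2r^3}\\&-\frac{m_3}{2D^2}\Big[(\mathbf N\!\cdot\mathbf r)\,\mathbf p\cdot(6\mathbf V-7\mathbf v_3)+(\mathbf N\!\cdot\mathbf p)(\mathbf r\cdot\mathbf v_3)\Big]+H_{\rm tid},\end{aligned}\tag{4}$$

where $H_{\rm tid}=\frac12\mu\,\mathcal E_{ij}r^ir^j$. Define

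$$\mathcal G=U\,\mathbf r\cdot\mathbf p+\tfrac12(\mathbf V\!\cdot\mathbf r)(\mathbf V\!\cdot\mathbf p)-\mu\beta(\mathbf N\!\cdot\mathbf r)(\mathbf W\!\cdot\mathbf r),\qquad \beta=\frac{m_3(3m+2m_3)}{2MD^2}.$$

Evaluating the Poisson bracket and using $\dot{\mathbf V}=m_3\mathbf N/D^2$, we find

$$H_{\rm in}=\left(1-U-\tfrac12V^2\right)h+\boldsymbol\Omega_g\!\cdot\mathbf L+H_{\rm tid}-\{\mathcal G,h\}-\partial_t\mathcal G,\tag{5}$$

up to terms of order $W^2H_{\rm tid}$. Here $\boldsymbol\Omega_g=m_3(4m+3m_3)\,\mathbf N\times\mathbf W/(2MD^2)$ is the geodetic precession. The canonical map $z\mapsto z+\{z,\mathcal G\}$ removes the last two terms of Eq. (5). Its $V^2$ part is the familiar passage to relativistic center of mass variables [15]. The prefactor of $h$ is the rate $d\tau/dt$ of the binary's clock.

The leading coupling of each spin to the third hole is $(m_3/D^2)\,\mathbf S_a\cdot[\mathbf N\times(2\mathbf v_3-\frac32\mathbf v_a)]$. For equal spins the two terms add up to $\boldsymbol\Omega_g\cdot(\mathbf S_1+\mathbf S_2)$. Together with $\boldsymbol\Omega_g\cdot\mathbf L$, this rotates the binary rigidly and leaves its merger time unchanged.

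The map changes $L$ by $-\partial\mathcal G/\partial\alpha$. At $t=0$ the part of $\mathcal G$ that depends on $\alpha$ is

$$\tfrac12\sin2\alpha\left(\tfrac12LV^2\cos^2\iota-\mu\beta Wd^2\cos\iota\right).$$

It remains to average the tidal term. In the orbital plane, with azimuth $\varphi$,

$$H_{\rm tid}=-\frac{\mu r^2}{4}\mathcal E_{zz}-\frac{3\mu m_3r^2}{4D^3}\sum_{j=-1}^{1}c_j\cos(2\varphi-2j\Omega t),\qquad c_{\pm1}=\frac{(1\pm\cos\iota)^2}{4},\quad c_0=\frac{\sin^2\iota}{2}.\tag{6}$$

Integrating $\dot L=-\partial_\varphi H_{\rm tid}$ along $\varphi=\alpha+\omega t$ shows that $L$ oscillates about a mean value. The mean differs from the initial value by $-(3\mu m_3d^2/4D^3)\cos2\alpha\sum_jc_j/(\omega-j\Omega)$. Tilts of the plane affect the magnitude of $\mathbf L$ only at second order.

The inspiral thus starts from the mean angular momentum $J=L-J_1\cos2\alpha$, where

$$J_1=\frac12LV^2\cos^2\iota-\mu\beta Wd^2\cos\iota+\frac{3\mu m_3d^2}{4D^3}\sum_{j=-1}^1\frac{c_j}{\omega-j\Omega}.\tag{7}$$

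The three terms come from the Lorentz contraction of the moving binary, the shear of the initial slice in the binary's frame, and the tidal torque.

## IV. Radiation near a Third Black Hole

The third hole also changes the power radiated by a given orbit. We compute this effect at first order in $m_3$, holding $D\mathbf N$ and the frequency fixed. The neglected corrections have relative size $W$, $\Omega/\omega$ and $v^2$. The part carried by scattered waves also requires $\dot\omega D^2\ll1$.

### A. An equation for the luminosity

In its freely falling frame the binary has the tracefree quadrupole ${\rm Re}(I_{ij}e^{-ik\tau})$, with $k=2\omega$. We normalize $I^*\!\cdot I=1$. The quadrupole couples to the tidal field through the Lagrangian $-\frac12I_{ij}\mathcal E_{ij}$ and feels its own field $-\chi(k)I$. The power it loses is $F=\frac k4\,I^*\!\cdot{\rm Im}\chi\cdot I$. In flat space ${\rm Im}\chi=2k^5/5$, which is the quadrupole formula. We write

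$$\delta F/F=m_3k\,f(X,\theta),\qquad X=kD,\quad\cos\theta=N_z .\tag{8}$$

Take first ${\rm Im}\,k>0$ and the source $Ie^{-ikt}+I^*e^{ikt}$, giving both terms the decaying radial dependence $e^{ikr}$. The cross term in the effective Lagrangian is then $\frac12I^*\!\cdot\chi\cdot I$. Because the action is stationary, adding the mass $m_3$ changes it at first order by $-m_3\int d\tau_3$. This proper time is evaluated on a geodesic of the spacetime without $m_3$.

Outside the source, put the linear wave in transverse traceless gauge. Geodesics then stay at fixed coordinates to first order. The cross term of the second order metric is time independent, and we call its lapse perturbation $n(\mathbf x)$. Thus $I^*\!\cdot\delta\chi\cdot I=-2m_3\,n(D\mathbf N)$.

The trace of the vacuum evolution equation for the extrinsic curvature gives $\Delta n=K_{ij}K_{ij}$ for this cross term. Let $E[I]$ be the tidal field of the linear wave, so that $\partial_tK_{ij}=E_{ij}$. Then

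$$\Delta n=2\,E[I]\cdot E[I^*]/k^2.\tag{9}$$

The linear quadrupole wave [16] is

$$E_{ij}[I]=-\left(\Pi_{ia}\Pi_{jb}-\tfrac12\Pi_{ij}\Pi_{ab}\right)I_{ab}\,\frac{e^{ikr}}r,\qquad\Pi_{ij}=k^2\delta_{ij}+\partial_i\partial_j .$$

Split $I$ into parts $I^{(s)}$ of helicity $\pm s$ about $\mathbf N$, with $s=0,1,2$, and set $y=-iX$. Then $E=-k^5\sum_se_sI^{(s)}$, where $e_s=e^{-y}Q_s/X^5$ and

$$Q_0=18+18y+6y^2,\quad Q_1=-(12+12y+6y^2+2y^3),\quad Q_2=3+3y+3y^2+2y^3+y^4 .$$

These satisfy $e_1=(X^3e_0)'/3X^2$ and $e_2=(X^3e_1)'/2X^2-e_0/2$, which express $\partial_iE_{ij}=0$.

For a circular orbit the weights $w_s=|I^{(s)}|^2$ are $\frac38\sin^4\theta$, $\frac12(1-\cos^4\theta)$ and $\frac18(1+6\cos^2\theta+\cos^4\theta)$. In Legendre polynomials of $\cos\theta$,

$$w_0=\tfrac15-\tfrac27P_2+\tfrac3{35}P_4,\quad w_1=\tfrac25-\tfrac27P_2-\tfrac4{35}P_4,\quad w_2=\tfrac25+\tfrac47P_2+\tfrac1{35}P_4 .$$

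Continuing Eq. (9) to real $k$, we obtain

$$f=10\,{\rm Im}\,u,\qquad\Delta_Xu=-\sum_sw_se_s^2 .\tag{10}$$

### B. Boundary conditions

At large $X$, $f$ must vanish. It also cannot contain a nonoscillating $1/X$ term. Such a term would make the rest frame luminosity depend on the potential $U$, contrary to the equivalence principle.

At small $X$, Newtonian theory applies. The potential $\frac32I_{NN}/D^3$ of the binary displaces the third hole by

$$\boldsymbol\xi=-\frac{3}{2k^2D^4}\left(2\,I\cdot\mathbf N-5I_{NN}\mathbf N\right).$$

This adds $2m_3DN_{\langle i}\xi_{j\rangle}$ to the total quadrupole about the binary's position. Put $a=|I\cdot\mathbf N|^2=\frac23w_0+\frac12w_1$ and $b=|I_{NN}|^2=\frac23w_0$. The quadrupole formula then gives

$$f\simeq\frac{30b-12a}{X^3}=\frac{12}{7X^3}(P_4-P_2)\qquad(X\ll1).\tag{11}$$

### C. Solution

Write $u=\sum_\ell u_\ell P_\ell$ with $\ell=0,2,4$. Equation (10) becomes

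$$\mathcal D_\ell u_\ell\equiv\frac{d^2u_\ell}{dy^2}+\frac2y\frac{du_\ell}{dy}-\frac{\ell(\ell+1)}{y^2}u_\ell=-\frac{e^{-2y}R_\ell}{y^{10}},\tag{12}$$

where $\sum_sw_sQ_s^2=\sum_\ell R_\ell P_\ell$, that is,

$$\begin{aligned}5R_0&=630+1260y+1170y^2+660y^3+258y^4+84y^5+28y^6+8y^7+2y^8,\\-\tfrac72R_2&=450+900y+774y^2+348y^3+66y^4-12y^5-16y^6-8y^7-2y^8,\\35R_4&=405+810y+495y^2-90y^3-201y^4-78y^5-6y^6+4y^7+y^8 .\end{aligned}$$

The first polynomial also occurs in the gravitational Casimir-Polder potential [17]. With $E_1$ the exponential integral, we use

$$\mathcal D_\ell\frac{e^{-2y}}{y^{q}}=\frac{e^{-2y}}{y^q}\left[4+\frac{4(q-1)}{y}+\frac{q(q-1)-\ell(\ell+1)}{y^2}\right],\qquad\mathcal D_0E_1(2y)=e^{-2y}\left(\frac2y-\frac1{y^2}\right).$$

Matching powers of $y$ shows that the decaying solutions are

$$\begin{aligned}5u_0&=2E_1(2y)-e^{-2y}\Big(\frac1y+\frac2{y^3}+\frac3{y^4}+\frac9{y^5}+\frac{39}{2y^6}+\frac{45}{2y^7}+\frac{45}{4y^8}\Big)+\frac{\gamma_0}{y},\\-\tfrac72u_2&=e^{-2y}\Big(\frac1{2y^2}+\frac3{2y^3}+\frac3{2y^4}-\frac3{2y^5}-\frac{51}{4y^6}-\frac{18}{y^7}-\frac9{y^8}\Big)+\frac{\gamma_2}{y^3},\\35u_4&=e^{-2y}\Big(-\frac1{4y^2}-\frac3{4y^3}+\frac{15}{8y^4}+\frac{45}{4y^5}+\frac9{y^6}-\frac{45}{2y^7}-\frac{45}{4y^8}\Big)+\frac{\gamma_4}{y^5}.\end{aligned}\tag{13}$$

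Only the real parts of the constants $\gamma_\ell$ enter $f$. At small $y$ the odd negative powers in the three lines are, respectively,

$$\frac{\gamma_0-123/35}{y},\qquad\frac{\gamma_2+29/10}{y^3}+\frac{36}{35y},\qquad\frac{\gamma_4-147/4}{y^5}-\frac6{y^3}-\frac4{35y}.\tag{14}$$

The boundary conditions fix $\gamma_0=0$, $\gamma_2=-7/2$ and $\gamma_4=147/4$. Therefore $f=f_0+f_2P_2+f_4P_4$, with

$$\begin{aligned}f_0={}&2\pi-4\,{\rm Si}(2X)-\Big(\frac2X-\frac4{X^3}+\frac{18}{X^5}-\frac{45}{X^7}\Big)\cos2X-\Big(\frac6{X^4}-\frac{39}{X^6}+\frac{45}{2X^8}\Big)\sin2X,\\f_2={}&-\frac{10}{X^3}+\frac57\Big[\Big(\frac2{X^2}-\frac6{X^4}-\frac{51}{X^6}+\frac{36}{X^8}\Big)\sin2X+\Big(\frac6{X^3}+\frac6{X^5}-\frac{72}{X^7}\Big)\cos2X\Big],\\f_4={}&\frac{21}{2X^5}+\frac1{28}\Big[\Big(\frac2{X^2}+\frac{15}{X^4}-\frac{72}{X^6}-\frac{90}{X^8}\Big)\sin2X+\Big(\frac6{X^3}+\frac{90}{X^5}+\frac{180}{X^7}\Big)\cos2X\Big].\end{aligned}\tag{15}$$

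At large $X$ the oscillating terms, led by $\frac52w_2\sin2X/X^2$, describe the wave scattered back by the third hole. The leading nonoscillating term is $-10P_2/X^3$. By Eq. (1) it equals

$$\left(\delta F/F\right)_{\rm local}=5\,\mathcal E_{zz}/k^2 .\tag{16}$$

This correction depends only on the curvature at the binary. It is the gravitational counterpart of the electromagnetic effect found in [12].

### D. Checks

For small $X$, Eq. (15) gives

$$f=\frac{12(P_4-P_2)}{7X^3}-\frac1X\Big(\frac{246}{35}+\frac{144}{49}P_2+\frac8{245}P_4\Big)+2\pi+O(X).\tag{17}$$

The coefficient of $P_4/X^3$ was not adjustable, and it agrees with Eq. (11). The constant $2\pi$ reproduces the known tail factor $1+2\pi m_3k$ [18].

The $1/X$ terms can be computed independently from the 1PN mass quadrupole [19]. The third hole contributes to it

$$m_3\left[(1-\Phi)x^{\langle ij\rangle}+\tfrac1{14}\partial_t^2(x^2x^{\langle ij\rangle})-\tfrac{20}{21}\partial_t(\dot x^lx^{\langle ijl\rangle})\right].$$

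The binary's potentials are $\Phi=\frac12I_{ab}\partial_{ab}(1/r-k^2r/2)$ and $\Phi_i=-\frac12\dot I_{ia}\partial_a(1/r)$. The equation of motion $\ddot\xi_i=\partial_i\Phi+4\partial_t\Phi_i$ adds $3(2\,I\cdot\mathbf N+I_{NN}\mathbf N)/4D^2$ to $\boldsymbol\xi$.

Project the changes of the quadrupole on $I^*$, in units of $U$. The extra displacement gives $3a+3b/2$, and the term in $\Phi$ gives $-3b/2$. The two derivative terms give $(3a-12b)/7$ and $(8a+10b)/7$. Converting the binary's own moment to the global frame gives $-3$.

Doubling the sum, and adding $-4$ for the redshift of frequency and power, we get $-10+(64a-4b)/7$. This equals the coefficient of $1/X$ in Eq. (17), in all three Legendre components.

## V. Three Black Hole Evolutions

### A. Merger time

The oscillating terms in Eq. (6) produce sidebands, whose power is of second order. The first term changes the circular orbit. With $\lambda=\mathcal E_{zz}/\omega^2$, the radial balance

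$$\frac{J^2}{\mu^2r^3}=\frac m{r^2}-\frac12\mathcal E_{zz}r$$

multiplies $r$ by $1+\lambda/2$ and $\omega$ by $1-\lambda$ at fixed $J$. The loss rate $F/\omega\propto r^4\omega^5$ is then multiplied by $1-3\lambda$. Including Eq. (8),

$$\frac{dJ}{d\tau}=-\Gamma(J)\left[1-3\lambda+m_3kf\right].$$

We integrate this from the initial value $L-J_1\cos2\alpha$ and convert to $t$ with $d\tau/dt=1-U-V^2/2$. The delay is

$$\boxed{\;\Delta T=\frac{m_3T_0}{D}\Big(1+\frac{m_3}{2M}\Big)-\frac{J_1}{\Gamma}\cos2\alpha+\int_0^{T_0}\Big[\frac{3\mathcal E_{zz}}{\omega^2}-m_3k\,f(kD,\theta)\Big]dt\;}\tag{18}$$

Here $J_1$ and $f$ are given by Eqs. (7) and (15). The integral is taken along the unperturbed inspiral, with $k=2\omega(t)$ and $\cos\theta=\sin\iota\sin\Omega t$.

### B. Distance dependence

The local part (16) of $f$ turns the integrand into $\frac74\mathcal E_{zz}/\omega^2$. We use $\omega(t)\propto(T_0-t)^{-3/8}$ and the outer orbit average $\langle\mathcal E_{zz}\rangle=m_3P_2(\cos\iota)/D^3$, which is exact for coplanar orbits. Then

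$$\Delta T=\frac AD+\frac B{D^{5/2}}+\frac C{D^3}+\Delta T_{\rm sc},\tag{19}$$

$$\begin{aligned}A&=m_3T_0\Big(1+\frac{m_3}{2M}\Big)-\frac{Lm_3^2}{2M\Gamma}\cos^2\iota\,\cos2\alpha,\\B&=\frac{\mu d^2m_3(3m+2m_3)}{2\sqrt M\,\Gamma}\cos\iota\,\cos2\alpha,\\C&=\frac{m_3T_0}{\omega^2}P_2(\cos\iota)-\frac{3\mu m_3d^2}{4\Gamma}\cos2\alpha\sum_j\frac{c_j}{\omega-j\Omega}.\end{aligned}$$

The term $\Delta T_{\rm sc}$ comes from the rest of $f$. For $kD\gg1$ it oscillates with $D$ and is $O(D^{-3})$. In the runs below it amounts to a few $M$ at most, and we leave it out of the tables.

The neglected $O(D^{-2})$ corrections to $A/D$ do not depend on the sense of the outer orbit. The difference between retrograde and prograde merger times therefore starts at $D^{-5/2}$. For $\alpha=90^\circ$ its leading term makes the retrograde binary merge later.

### C. Comparison with simulations

The numbers below are evaluations of Eq. (19) with published parameters. We take $\Gamma$ from the 3.5PN flux of the isolated binary [18].

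For the nonspinning runs of [1], in units $M=1$, we have $m_3=1/3$, $d=7.928$, $L=0.4525$, $\omega=0.03273$, $T_0=1216.9$, $\Gamma=3.17\times10^{-5}$ and $D=29.715$.

**Table I.** Delays for nonspinning triples, in units of $M$. The five contributions are the first term of Eq. (18), the three terms of Eq. (7), and the integral.

| Run | $\iota$ | Clock | Contraction | Shear | Torque | Integral | Total | Ref. [1] |
|---|---|---|---|---|---|---|---|---|
| 3BH1 | $0^\circ$ | 15.9 | 26.7 | −30.5 | 118.6 | 14.4 | 145 | 159.7 |
| 3BH4 | $45^\circ$ | 15.9 | 13.3 | −21.6 | 112.2 | 3.6 | 123 | 141.1 |
| 3BH3 | $90^\circ$ | 15.9 | 0 | 0 | 98.0 | −7.2 | 107 | 124.3 |
| 3BH5 | $135^\circ$ | 15.9 | 13.3 | 21.6 | 85.6 | 3.6 | 140 | 170.6 |
| 3BH2 | $180^\circ$ | 15.9 | 26.7 | 30.5 | 80.9 | 14.4 | 168 | 203.0 |

The formula puts the five runs in the right order and is 9% to 18% low. This is reasonable for leading order coefficients at $v^2\approx0.08$. The prograde delay falls to $30M$ at $D=60M$. The mean logarithmic slope is thus $-2.2$, to be compared with the fitted $-2.5$.

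Most of the delay is proportional to $\cos2\alpha$. We predict that run 3BH1 would be delayed by only about $30M$ for $\alpha=45^\circ$, and would merge about $85M$ *early* for $\alpha=0$.

For the spinning runs of [2] we use the tabulated horizon values, $m=0.6629$ and dimensionless spin 0.809, with $d=7.925$, $L=0.4330$ and $T_0=1638.0$. The PN relations [18] then give $\omega=0.0312$ and $\Gamma=2.70\times10^{-5}$. Hence $A=1.53\times10^3$ and $|B|=1.71\times10^5$.

**Table II.** Delays for spinning triples, in units of $M$. The last column is $D$ times the excess over Eq. (19), averaged over the two senses.

| $D/M$ | Prograde, Eq. (19) | Prograde, [2] | Retrograde, Eq. (19) | Retrograde, [2] | $D\times$ excess |
|---|---|---|---|---|---|
| 30 | 181 | 227.1 | 204 | 325.7 | $2.5\times10^3$ |
| 35 | 119 | 188.8 | 144 | 239.7 | $2.9\times10^3$ |
| 40 | 86 | 145.7 | 107 | 190.3 | $2.8\times10^3$ |
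| 50 | 53 | 102.7 | 68 | 127.1 | $2.7\times10^3$ |
| 60 | 37 | 84.3 | 48 | 99.5 | $2.9\times10^3$ |

Here the formula does not reproduce the data. The retrograde minus prograde difference has the predicted sign, and at $D=60M$ it is $15M$ against our $10M$. The agreement worsens at smaller $D$, where the shear and torque contributions to this difference largely cancel. More notably, the mean delay has an excess close to $2.8\times10^3M^2/D$ at every distance.

These runs superpose the third hole on a two-puncture solution. Adding $U/2$ to $\psi_B$ without the rescaling (2) leaves the constraint residual

$$\mathcal H=\Delta\psi+\tfrac18\psi^{-7}\hat A^2=-\tfrac7{16}U\psi_B^{-8}\hat A^2+O(U^2).$$

The binary's ADM mass obeys $M_B-m_1^p-m_2^p=\frac1{16\pi}\int\psi_B^{-7}\hat A^2\,d^3x$. To first order, therefore,

$$\int\psi_B\,\mathcal H\,d^3x=-7\pi U\,(M_B-m_1^p-m_2^p).\tag{20}$$

The violation is of order $1/D$. The bracket is about $0.25M$ for the spinning binary and only $0.01M$ for the nonspinning one.

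At fixed $L$ and dimensionless spins, $\partial T_0/\partial\ln m=T_0-2L/\Gamma$. A fractional mass error of $0.09M/D$ would thus be enough to produce the excess. We conjecture that the violation is its cause, but we have not derived how the evolution code responds to it. Using Eq. (2) reduces the residual near the binary to $O(D^{-2})$ with the same two-puncture solver, and would test this conjecture.

### D. Binaries with the same initial frequency

The term in $J_1$ depends on how a simulation is started. For observations, the relevant quantity is the rest frame chirp at a given frequency. For coplanar orbits we have $\omega=\omega_0(J)(1-\lambda)$, with $\omega_0\propto J^{-3}$ and $\lambda\propto J^6$. The isolated chirp obeys $\dot\omega_0\propto\omega_0^{11/3}$. Collecting the three corrections in $\lambda$,

$$\frac{d\omega/d\tau}{\dot\omega_0(\omega)}=1+\Big(\frac{11}3+1-3\Big)\lambda+m_3kf=1+\frac53\lambda+m_3kf.\tag{21}$$

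The coefficient $5/3$ is what the flat space quadrupole formula gives for the tidal dephasing considered in [6–8]. The last term raises it to $49/24$ when $kD\ll1$, by Eq. (11). When $kD\gg1$ its nonoscillating part raises it to $35/12$, by Eq. (16), which is larger by the factor $7/4$. In either regime, a coplanar tide shortens the proper time to merger from a given frequency.

## VI. Conclusions and Discussion

Equation (18) replaces two fitted exponents by one formula with no free parameter. The delay begins at order $1/D$, has no $D^{-3/2}$ term at any spin, and first depends on the sense of the outer orbit at order $D^{-5/2}$. The exponents 2.5 and 1.6 are best read as mean slopes of a sum of powers over a factor of two in distance.

The formula accounts for the nonspinning simulations at the 20% level and attributes most of their delay to the initial phase of the binary. It does not account for the $1/D$ excess in the spinning simulations, whose origin remains a conjecture. One run with $\alpha=0$ and one with the rescaled data (2) would test these two points.

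The luminosity (15) does not depend on any choice of initial data. It joins the near zone, tail and backscattering regimes in a single expression. It also shows that curvature modifies radiation reaction at the same order as it modifies the orbit, so tidal dephasing templates should include both effects.
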